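# Proof of a Fractal Substructure in a Repeatedly Fragmented Powder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cohesive powder that is repeatedly cut on a length scale $\ell$ and allowed to settle becomes very porous. That it is fractal below $\ell$ has so far been inferred from simulations. Here this is proved for a two-dimensional off-lattice model in which each fragment falls with a random orientation and sticks at first contact. There is a universal $\alpha>0$ such that the solid fraction lies between $c\ell^{-1}$ and $C\ell^{-\alpha}$, and box counting is bounded by the exponent $2-\alpha$ at all resolutions below $\ell$. The bounds hold in every steady state. They also hold on average over about $\ell$ cycles from any loop-free initial pile. The proof combines an estimate for a single collision with a contact balance valid at every resolution. The value of $\alpha$ is not determined.

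## Introduction

In a fine powder the adhesion between two grains can be far stronger than their weight. Such a material supports voids much larger than its grains, and its density depends on how it has been handled. Sieving it and letting it settle can make it looser, and repeating the treatment can make it looser still.

Schwager, Wolf and Pöschel [1] modelled this by cutting a packing of discs with a square mesh of size $\ell$, dropping the fragments one at a time, and iterating. Wolf et al. [2] compared two settling rules. In their off-lattice model a randomly rotated fragment rolls into a stable position. In their lattice model it stops at its first vertical contact. Both rules produced a structure that appears fractal below $\ell$, with dimension $d_{\rm f}=1.67\pm0.03$ and $1.5\pm0.1$, respectively. The small fragments, or dust, have a mass distribution proportional to $m^{-\tau}$, and a balance of broken and newly formed contacts leads to $d_{\rm f}(2-\tau)=1$. Later work treated three dimensions and a lattice model with rotated fragments [3], and the effect of removing the dust [4]. The review [5] lists $d_{\rm f}=1.67$ and $1.602$ for the two rules in two dimensions, and $2.21$ and $2.124$ in three.

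All these values are fits over a limited range of $\ell$. To our knowledge it has not been shown for any such model that the solid fraction even tends to zero as $\ell$ grows. Scaling does not settle the question. A compact structure with $d_{\rm f}=2$ and $\tau=3/2$ obeys the same relation, and the dust might refill the pores as fast as they are made.

In this paper we exclude that possibility and prove a power law bound. The model combines the two rules of [2]: it is off-lattice with random orientations, and fragments stick at first contact, as in Vold's ballistic deposition [6].

The mechanism is that a fragment falling at a random angle rarely fits flush against the deposit. Cuts must therefore be closed by ever smaller fragments, and a compact structure would need more dust than the mesh supplies. This resembles the theorems that discs filling a region have a divergent sum of radii [7] and leave a residual set of dimension above one [8]. We also borrow the idea of a contact balance from [1, 2], the use of connectedness to limit visibility from [9], a Fourier estimate for distances from [10], and backward chains of deposited objects as in [11]. Every estimate needed is derived below.

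Lengths are measured in units of the largest admissible disc diameter, and time in cycles. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

## The hit-and-stick model

The container has a flat floor and periodic lateral boundaries. Its width $W$ is a multiple of $\ell$. It holds $N$ hard discs with diameters between $1/2$ and $1$. A *pile* is a packing whose contacts, or *bonds*, form trees. Each tree has a *root*, a disc standing on the floor. A cycle consists of two steps.

1. A square mesh of size $\ell$ is laid over the pile with a uniformly random offset. All bonds between centres in different cells are broken. The connected components are the *fragments*.
2. The fragments are dropped into the emptied container in any order fixed beforehand. Each receives an independent, uniformly random orientation and horizontal position. It sinks vertically and stops at its first contact with the floor or an earlier fragment.

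Almost surely each fragment makes a single contact, so the result is again a pile.

For a set $Q$ of discs, $\operatorname{diam}Q$ is the diameter of the set of centres, and $Q^\sigma$ is the set of points within distance $\sigma$ of a centre. Area is denoted by $|\cdot|$. The volume $V$ of a pile is the area between the floor and its upper surface, so $V/W$ is the filling height.

We start from an arbitrary pile and observe the pile $D$ after $k\ge1$ cycles, where $k$ has the distribution $n^{-1}(1-1/n)^{k-1}$ with mean $n$. Brackets denote the average over $k$ and all random choices. If the initial pile is drawn from a steady state, this is the steady state average. The letter $f$ runs over the fragments cut from $D$, and $D'$ is the next pile. Shifting $k$ by one shows that for any $F\ge0$

$$\langle F(D')\rangle\le\frac{n}{n-1}\langle F(D)\rangle. \tag{1}$$

Throughout we assume

$$\ell\ge64,\qquad W\ge3\ell,\qquad N\ge W\ell^3,\qquad n\ge\ell. \tag{2}$$

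The third condition makes the pile tall enough for the floor to be unimportant.

**The main result** is that there is an absolute constant $\alpha>0$ for which the following three bounds hold. The solid fraction $\nu$, the total disc area divided by $\langle V\rangle$, obeys

$$c\,\ell^{-1}\le\nu\le C\,\ell^{-\alpha}. \tag{3}$$

The pile is sparse at every resolution below the mesh size:

$$\langle|D^\sigma|\rangle\le C(\sigma/\ell)^\alpha\langle V\rangle\qquad\text{for }1\le\sigma\le\ell. \tag{4}$$

The number $N_{\rm f}(R)$ of fragments of diameter at least $R$ satisfies

$$a(R):=R\,\ell\,\langle N_{\rm f}(R)\rangle\le C(R/\ell)^\alpha\langle V\rangle\qquad\text{for }R\ge1. \tag{5}$$

By (4), there are at most $C(\ell/\sigma)^{2-\alpha}$ occupied boxes of size $\sigma$ per area $\ell^2$ of the pile. If $\nu\propto\ell^{d_{\rm f}-2}$, as in the simulations, then (3) says

$$1\le d_{\rm f}\le2-\alpha.$$

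The next four sections prove (3)–(5).

## The filling height

For given fragments, the expectation over the settling step satisfies

$$\frac1{2\pi}\sum_f(\operatorname{diam}f)^2\le \mathrm E\,V(D')\le C\ell N. \tag{6}$$

For the lower bound, start with a vertical line at any position and go through the fragments in reverse order. If the line meets $f$, record the height difference between the top of $f$ on this line and the lowest point of $f$. Then move the line to that lowest point. Each fragment lies above the earlier surface, so the final surface height at the starting position is at least the sum of the records.

When $f$ is examined, the line is independent of its position and orientation. If $f$ is turned by half a revolution, the two records at corresponding places add up to at least its vertical extent. The mean record is therefore at least $1/(2W)$ times the mean product of its horizontal and vertical extents. This is at least

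$$\frac{(\operatorname{diam}f)^2}{2W}\,\mathrm E|\sin\theta\cos\theta|=\frac{(\operatorname{diam}f)^2}{2\pi W}.$$

Summing over $f$ and integrating over the starting position gives the lower bound.

For the upper bound, divide the container into strips of width $\ell$, with maximal heights $H_j$, and put $Z=\sum_j e^{H_j/\ell}$. A fragment of $m$ discs has extent at most $\min(m,2\ell)$. With probability at most $\ell/W$ it falls inside strip $j$, and then it adds at most $C(m/\ell)e^{H_j/\ell}$ to $Z$. With probability at most $2m/W$ it covers a boundary of strip $j$. A fragment covering a boundary adds at most $C\sum e^{H_j/\ell}$, summed over the strips it meets. Each fragment thus multiplies $\mathrm EZ$ by at most $1+Cm/W$, so that

$$\mathrm EZ\le(W/\ell)e^{CN/W}.$$

Jensen's inequality gives the upper bound in (6), and with it the lower bound in (3).

## The settling of a single fragment

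Let a fragment $f$ with $\operatorname{diam}f\le R$ settle on an arbitrary deposit $Q$. The overlap after landing,

$$O_f(\sigma)=|f^\sigma\cap Q^\sigma|,$$

measures how much seam is closed at resolution $\sigma$. We compare it with the area $S_f(\sigma,\eta)=|f^\sigma\setminus f^\eta|$ of a shell around the fragment. For $1\le\eta\le\sigma\le\min(R,\ell)$, with $S=S_f(4\sigma,\eta)$ and $\kappa=1/200$,

$$\mathrm E\,O_f(\sigma)\le C\min\Big\{\sqrt{\sigma RS},\ (\sigma/R)^\kappa(S+\sigma R)\Big\}+C\sqrt{\eta R^3}. \tag{7}$$

The proof has three parts.

*Reduction to vertical lines.* Divide the container into equal columns of width between $\sigma/2$ and $\sigma$, and continue it periodically. In each non-empty column $i$, let $q_i$ be the highest centre of $Q$. Let $\Lambda_i$ be the vertical line through $q_i$, and $L_i$ its part below $q_i$.

The *skeleton* of $f$ consists of its centres and the segments joining bonded centres. It is connected, and it misses every $L_i$ because $f$ arrived from above. A point of $f^\sigma\cap Q^\sigma$ lies within $2\sigma$ of some $L_i\cap f^{3\sigma}$. It is therefore within $3\sigma$ of every point of a segment of length $\sigma$ in $L_i\cap f^{4\sigma}$. Hence

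$$O_f(\sigma)\le9\pi\sigma\sum_i\operatorname{len}(L_i\cap f^{4\sigma}). \tag{8}$$

Seen from $f$, each $\Lambda_i$ has a uniformly random direction $\theta$ and offset $b$. For any function $F\ge0$ of a directed line, this gives

$$\mathrm E\sum_iF(\Lambda_i)\le\frac2\sigma\int F\,\frac{db\,d\theta}{2\pi}. \tag{9}$$

Call a direction *free* at a point $z$ if the half-line from $z$ in that direction misses the skeleton. Since the skeleton is connected, the free directions form a single arc. Let $\phi(z)$ be its length. The downward direction is free at every point of $L_i$. By (9), a set $B\subset f^{4\sigma}$ therefore contributes at most $C\int_B\phi\,dz$ to the mean of (8).

*Points with a wide free arc.* For $t\le4R$ and $0<\delta\le1$, let $A=A(t,\delta)$ be the set of $z\in f^t$ with $\phi(z)\ge\delta$. For $\lambda\ge t$, its $\lambda$-neighbourhood $A^\lambda$ meets any disc $K_\rho$ of radius $\rho$ in an area

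$$|A^\lambda\cap K_\rho|\le C\lambda\rho/\delta^2. \tag{10}$$

To see this, partition the directions into at most $C/\delta$ sectors with openings between $\delta/4$ and $\delta/3$. At each point of $A$ one sector is entirely free. Fix a sector, and let $A_0\subset A$ be the set where it is free.

Suppose $z_1,z_2\in A_0^\lambda$, where $z_2-z_1$ has length $d$ and points along the axis of the sector. Choose $w_1,w_2\in A_0$ within $\lambda$ of them. The free sector at $w_1$ contains the disc of radius $d\sin(\delta/8)$ around $w_1+z_2-z_1$. This point is within $2\lambda$ of $w_2$, and so within $3\lambda$ of a centre of $f$. Thus $d\le C\lambda/\delta$. Integrating over lines parallel to the axis and summing over sectors proves (10).

It follows that for $B\subset f^t$

$$\int_B\phi\,dz\le\int_0^{2\pi}\min\{|B|,\,CtR/\delta^2\}\,d\delta\le C\sqrt{tR|B|}.$$

Applying this to the shell $f^{4\sigma}\setminus f^\eta$ and to $f^\eta$ gives the first bound in (7).

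*Flush contacts are rare.* Put $x=R/\sigma$. The second bound is trivial for $x<256$, so let $x\ge256$. Choose

$$\delta=x^{-\kappa},\qquad \lambda=\sqrt{\sigma R},\qquad A=A(4\sigma,\delta).$$

Points outside $A$ contribute at most $C\delta S+C\sqrt{\eta R^3}$. Let $I$ be the number of half-lines $L_i$ that meet $A$. By the Cauchy–Schwarz inequality, $A$ contributes at most

$$C\sigma\,(\mathrm EI)^{1/2}\Big(\mathrm E\sum_i\operatorname{len}(\Lambda_i\cap A)^2\Big)^{1/2}. \tag{11}$$

Equation (9), followed by (10) on dyadic annuli, gives

$$\mathrm E\sum_i\operatorname{len}(\Lambda_i\cap A)^2\le\frac C\sigma\iint_{A\times A}\frac{dz\,dz'}{|z-z'|}\le C\sigma^2x\,\delta^{-4}\ln x. \tag{12}$$

Write $I\le I_1+I_2$. Here $I_2$ counts the $q_i$ in $A^\lambda$, and $I_1$ counts the other $i$ for which $L_i$ meets $A$.

For an index counted by $I_1$, the half-line continues for a length $\lambda$ above some $z\in A$. Take any $z'$ on the upper half of this stretch. The downward direction is free at $z'$, but a centre near $z$ blocks a direction within an angle $C\sigma/\lambda$ of it. So the downward direction is within $C\sigma/\lambda$ of an end of the free arc. The pairs of a point $z'\in A^\lambda$ and such a direction have measure at most $C|A^\lambda|\sigma/\lambda$. Each line counted carries a length $\lambda/2$ of them. By (9) and (10),

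$$\mathrm EI_1\le C|A^\lambda|/\lambda^2\le Cx^{1/2}\delta^{-2}.$$

For $I_2$, put $B=A^{2\lambda}$, so that $|B|\le C\lambda R\delta^{-2}$. The points counted stay in $B$ if the fragment is raised by up to $\lambda$. Hence $\lambda I_2^2$ is at most the integral, over all heights of the fragment, of the squared number of $q_i$ in $B$. Averaging over position and orientation gives

$$\mathrm EI_2^2\le\frac2{\lambda\sigma}\max_i\sum_j\Theta(|q_i-q_j|),\qquad \Theta(\rho)=\int\frac{d\theta}{2\pi}\,|B\cap(B+\rho e_\theta)|,$$

where $e_\theta$ is the unit vector at angle $\theta$. Plancherel's formula and the Bessel function bound $|J_0(t)|\le t^{-1/2}$ give, for any $\xi_0>0$,

$$\Theta(\rho)=\int|\widehat{1_B}(\xi)|^2J_0(\rho|\xi|)\frac{d^2\xi}{(2\pi)^2}\le|B|^2\xi_0^2+\frac{|B|}{\sqrt{\rho\xi_0}}.$$

Choosing $\xi_0$ to equalize the two terms yields

$$\Theta(\rho)\le2|B|\,(|B|/\rho^2)^{1/5}. \tag{13}$$

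Also $\Theta\le|B|$, only $|i-j|\le Cx$ contributes, and $|q_i-q_j|\ge(|i-j|-1)\sigma/2$. The sum over $j$ is therefore at most $C|B|x^{9/10}\delta^{-2/5}$, and

$$\mathrm EI_2^2\le Cx^{19/10}\delta^{-12/5}.$$

Altogether $\mathrm EI\le Cx^{19/20}\delta^{-2}$. With (12), the contribution (11) is at most

$$C\sigma R\,x^{-1/40}\delta^{-3}\sqrt{\ln x}\le C\sigma R\,x^{-\kappa},$$

which proves (7).

## The contact balance

We now balance cutting against settling at resolution $\sigma$. The quantity used ignores encounters between branches that are not joined nearby.

Fix a point $z$. An *$r$-cluster* is a connected component of the discs whose centres lie within $r$ of $z$. It is *marked* if it has a centre within $\sigma$ of $z$. Let $M(z;\sigma,r)$ be the number of marked $r$-clusters of $D$. It increases with $\sigma$ and decreases with $r$. Call $z$ *low* if its height is below $2\ell$, and put

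$$\Phi(\sigma,r)=\Big\langle\int_{z\text{ not low}}M(z;\sigma,r)\,dz\Big\rangle.$$

For $\sigma\ge1$ and $16\sigma\le r\le\ell/2$,

$$\Phi(\sigma,r)\le Ca(\sigma). \tag{14}$$

If in addition $1\le\eta\le\sigma$, $2\sigma\le s\le r/16$ and $R\ge2s$, then

$$r\,[\Phi(\sigma,r/2)-\Phi(\sigma,r)]\le C\Gamma, \tag{15}$$

$$\ell\,\Big\langle\sum_{2s\le\operatorname{diam}f\le R}S_f(\sigma,\eta)\Big\rangle\le CR\,[\Phi(\sigma,r)-\Phi(\eta,r)]+C\Gamma, \tag{16}$$

where

$$\Gamma=s\,\Phi(\sigma,r)+\ell\,\Big\langle\sum_{\operatorname{diam}f\ge s/2}\min\{r^2,O_f(\sigma)\}\Big\rangle+W\ell^2\sigma^2. \tag{17}$$

Every count below is at most $C\sigma^2$ at each point. Low points thus contribute at most $CW\ell\sigma^2$ to any integral, which accounts for the last term of (17). In the pointwise estimates, $z$ is not low.

Every connected set of discs has a *base*, the disc closest to the root along the bonds. The next disc towards the root is its *exit*. Let $\Delta$ be the distance from $z$ to the mesh, so that $\mathrm P(\Delta<t)\le4t/\ell$. We use the following fact.

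> $(*)$ For a given $\rho$-cluster with $\rho\le\ell/2$, the probability that $\Delta\ge\rho/4$ and its exit lies outside the cell of $z$ is at least $\rho/(8\ell)$.

Indeed, the exit differs from $z$ by more than $\rho/2$ in one coordinate. With probability $\rho/(4\ell)$, a mesh line passes between them at a distance between $\rho/4$ and $\rho/2$ from $z$. Independently, the perpendicular lines stay $\rho/4$ away with probability at least $1/2$.

For (14) it suffices to take $r=16\sigma$. When the event $(*)$ occurs for a marked cluster, a fragment of diameter at least $\sigma$ passes within $\sigma$ of $z$ and has its base in that cluster. Different clusters give different fragments. Integrating over $z$ gives

$$\frac r{8\ell}\,\Phi(\sigma,r)\le\pi r^2\langle N_{\rm f}(\sigma)\rangle,$$

which is (14).

For the other two bounds, let $\tilde M(z;Q)$ count the marked $r$-clusters of $Q$ that also have a centre at distance at least $s$ from $z$. For a pile, $\tilde M=M$ unless $z$ is low. The integral of $\tilde M(z;f)$ over $z$ is unchanged by rigid motions of $f$.

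When $f$ lands, its single bond merges at most two clusters at any $z$. The total count falls only if both were counted, and then it falls by one. This requires that $z\in f^\sigma\cap Q^\sigma$, that $z$ is within $r$ of the bond, and that $\operatorname{diam}f\ge s-\sigma\ge s/2$. Hence

$$\int\tilde M(z;D')\,dz\ge\sum_f\int\tilde M(z;f)\,dz-\sum_{\operatorname{diam}f\ge s/2}\min\{\pi r^2,O_f(\sigma)\}.$$

Let $g(z)=\sum_f\tilde M(z;f)-\tilde M(z;D)$ be the gain due to cutting, with the fragments still in place. Using (1) and $n\ge\ell$, we obtain the balance

$$\ell\,\Big\langle\int g\,dz\Big\rangle\le C\Gamma. \tag{18}$$

It remains to bound $g$ from below. Always $g\ge-M(z;\sigma,r)$. If $\Delta\ge2s$, the path from any centre within $\sigma$ of $z$ towards the root reaches distance $s$ before it is cut. Then every marked cluster of a fragment is counted, and $g\ge0$.

To obtain (15), consider the marked $(r/2)$-clusters inside one marked $r$-cluster. Call one of them *special*, choosing one whose base is closest to the root. Suppose $\Delta\ge2s$. Each non-special cluster whose exit lies outside the cell of $z$ contains the base of a counted cluster of a fragment. The special cluster yields a further counted cluster. Its base lies in the special cluster or still closer to the root, so it differs from the others.

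Thus $g$ is at least the number of non-special clusters whose exits are cut off. By $(*)$, its mean over the mesh offset is at least

$$\frac r{16\ell}\,[M(z;\sigma,r/2)-M(z;\sigma,r)]-\frac{8s}\ell\,M(z;\sigma,r).$$

Together with (18), this proves (15).

To obtain (16), let $p(z)$ be the number of fragments with $2s\le\operatorname{diam}f\le R$ and $z\in f^\sigma\setminus f^\eta$. Each supplies a counted cluster with no centre within $\eta$ of $z$. The base of such a fragment is within distance 1 of the mesh, so $p=0$ when $\Delta>2R$. Therefore

$$g\ge\begin{cases}p-M(z;\sigma,r),&\Delta<2s,\\ p+M(z;\eta,r)-M(z;\sigma,r),&2s\le\Delta\le2R,\\ p,&\Delta>2R.\end{cases}$$

Averaging over the offset and using (18) proves (16).

Two simple consequences will be needed. By (2), low points make up less than half of $D^\sigma$. Hence, in the range of (14),

$$cN\le\langle|D^\sigma|\rangle\le2\Phi(\sigma,r)\le Ca(\sigma). \tag{19}$$

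Also, each bond is cut with probability at most $2/\ell$, and there are at most $2W$ roots. The mean number of fragments is therefore at most $CN/\ell$, and

$$a(R)\le CRN. \tag{20}$$

## The fractal substructure

In this section $R,r,s,\sigma,\eta$ run over powers of two. We show that there are absolute constants $\alpha>0$ and $K$ such that

> $(**)$ every maximizer $R^*\ge1$ of $a(R)R^{-\alpha}$ satisfies $R^*\ge\ell/K$.

This implies the main result. By (6) and (1),

$$a(R^*)\le\frac{\ell}{R^*}\Big\langle\sum_f(\operatorname{diam}f)^2\Big\rangle\le4\pi K\langle V\rangle.$$

Since $a(R)\le(R/R^*)^\alpha a(R^*)$, we obtain (5) for powers of two. The monotonicity of $N_{\rm f}$ extends it to all $R$. Equation (19) then gives (4) for $\sigma\le\ell/32$. Larger $\sigma$ are covered because doubling $\sigma$ multiplies $|D^\sigma|$ by at most a constant. The case $\sigma=1$ is the upper bound in (3).

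Suppose that $(**)$ is false. For each $j\ge2$ there is then a system in which a maximizer $R_j$ of $a(R)R^{-1/j}$ satisfies $R_j<\ell_j/j$. Put $X_j=a(R_j)$. By (19), $X_j\ge a(1)\ge cN$.

*Passing to the limit.* Define

$$S(\sigma,\eta,R)=\ell\,\Big\langle\sum_{R\le\operatorname{diam}f<2R}S_f(\sigma,\eta)\Big\rangle,\qquad O(\sigma,R)=\ell\,\Big\langle\sum_{R\le\operatorname{diam}f<2R}O_f(\sigma)\Big\rangle.$$

Measure lengths in units of $R_j$, the quantities $a$ and $\Phi$ in units of $X_j$, and $S$, $O$ and $\Gamma$ in units of $X_jR_j$. Then $a(R)\le R^{1/j}$, and $a,\Phi,S,O$ are bounded at fixed arguments. Along a subsequence they converge at all arguments. We may assume that $R_j$ either tends to infinity or is constant. In the latter case only lengths of at least $1/R_j$ occur.

The floor term of (17) becomes at most $C\sigma^2R_j/\ell_j$, which tends to zero. The sum in (17) is dominated term by term by $r^2R^{-1/2}$ for $R\ge1$. The limits therefore satisfy $a(1)=1$ and the following relations, in the ranges given earlier:

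$$a\le1,\qquad\Phi(\sigma,r)\le Ca(\sigma), \tag{21}$$

$$r\,[\Phi(\sigma,r/2)-\Phi(\sigma,r)]\le C\Gamma,\qquad\Gamma:=s\,\Phi(\sigma,r)+\sum_{R\ge s/2}\min\{r^2/R,\,O(\sigma,R)\}, \tag{22}$$

$$\sum_{2s\le R'\le R}S(\sigma,\eta,R')\le CR\,[\Phi(\sigma,r)-\Phi(\eta,r)]+C\Gamma, \tag{23}$$

$$O(\sigma,R)\le C\min\Big\{\sqrt{\sigma S},\ (\sigma/R)^\kappa(S+\sigma)\Big\}+C\sqrt{\eta R},\qquad S=S(4\sigma,\eta,R), \tag{24}$$

$$S(\sigma,\eta,R)\le C(R+\sigma)^2/R,\qquad S(\sigma,\sigma/2,R)\ge\tfrac12\sigma\big[a(R)-\tfrac12a(2R)\big]. \tag{25}$$

Relation (24) is (7) summed over fragments, using the Cauchy–Schwarz inequality. The upper bound in (25) follows from $|f^\sigma|\le C(R+\sigma)^2$. For the lower bound, consider lines perpendicular to a diameter of $f$ and passing between its ends. Each meets $f^{\sigma/2}$, and so crosses the shell over a length of at least $\sigma/2$.

Relations (21)–(25) are preserved under pointwise limits. They are also preserved under a change of the length unit, if $S$ and $O$ are treated as lengths.

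*Making the limit uniform.* Let $u(\sigma)=\lim_{r\to\infty}\Phi(\sigma,r)$. This function is bounded and increasing. Suppose that for some $0<\gamma\le1$

$$O(\sigma,R)\le C\sigma(R/\sigma)^{\gamma/2}\qquad\text{for all }R\ge\sigma. \tag{26}$$

Take $s=2\sigma$ in (22). The terms of the sum are bounded by two geometric sequences that cross at $R/\sigma=(r/\sigma)^{4/(2+\gamma)}$. With $\gamma'=2\gamma/(2+\gamma)$, this gives the first bound below. Summing (22) over larger $r$ gives the second:

$$\Gamma\le C\sigma(r/\sigma)^{\gamma'},\qquad 0\le\Phi(\sigma,r)-u(\sigma)\le C(\sigma/r)^{1-\gamma'}. \tag{27}$$

By (24) with $\eta=\sigma$ and (25), the bound (26) holds for $\gamma=1$. So $\Phi(\sigma,r)-u(\sigma)\le C(\sigma/r)^{1/3}$ at all scales.

There are two cases.

- If $u\equiv0$, then $R_j\to\infty$, since for constant $R_j$ equations (19) and (20) give $u>0$. All scales are then available, and $a(1)=1$.
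- Otherwise $u$ increases to a limit $u_\infty>0$. We enlarge the length unit by factors of two without bound and pass to a second subsequential limit. All scales are available in this limit. Because the bound on $\Phi-u$ is uniform in scale, its function $u$ is identically $u_\infty$.

In both cases we have a solution of (21)–(25) on all scales with *constant* $u$, in which either $u>0$ or $a(1)=1$.

*Improving the exponent.* Assume (26), and use (23) with $s=2\sigma$ and $r=8R$. Since $\Phi(\eta,r)\ge u$, equation (27) gives

$$S(\sigma,\eta,R)\le C\sigma(R/\sigma)^{\gamma'}$$

for $R\ge4\sigma$, uniformly in $\eta\le\sigma$. For $\sigma/4\le R<4\sigma$ the same bound follows from (25). Insert this in the first bound of (24) and let $\eta\to0$. The result is (26) with $\gamma'$ in place of $\gamma$.

Now $1/\gamma'=1/\gamma+1/2$, so finitely many repetitions reach $\gamma'\le\kappa/2$. The second bound of (24) then gives

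$$O(\sigma,R)\le C\sigma(\sigma/R)^{\kappa/2}.$$

Consequently, for every $s\ge2\sigma$ and $r\ge16s$,

$$\Gamma\le s\,\Phi(\sigma,r)+C\sigma(\sigma/s)^{\kappa/2}.$$

*The contradiction.* Take $\eta=\sigma/2$ in (23) and let $r\to\infty$. The square bracket vanishes because $u$ is constant. With the lower bound in (25), we find for all $R\ge2s$

$$\sum_{2s\le R'\le R}a(R')\le a(2R)+C\,\frac s\sigma\,u+C\Big(\frac\sigma s\Big)^{\kappa/2}. \tag{28}$$

The right side is bounded in $R$, so the series converges and $a(R)\to0$ as $R\to\infty$. Since $u\le Ca(R)$ by (21), this forces $u=0$. We are therefore in the case $a(1)=1$. Choose $s=1/2$ in (28), let $R\to\infty$, and then let $\sigma\to0$. This gives $a(1)=0$, a contradiction.

This proves $(**)$, and with it (3)–(5).

## The dust

The estimates also explain the observed properties of the fragments. By (19) and the count preceding (20), the mean number of fragments lies between $cN/\ell$ and $CN/\ell$. The number of discs per fragment is therefore of order $\ell$, as measured in [2].

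More generally, let $N_{\rm d}(R)$ be the number of discs in fragments of diameter at most $R$. For $1\le R\le\ell/32$,

$$\langle N_{\rm d}(R)\rangle\le C\,\frac{NR}\ell,\qquad\langle N_{\rm f}(R)\rangle\ge c\,\frac{\langle|D^R|\rangle}{R\,\ell}. \tag{29}$$

The first bound holds because such a disc lies within $R+1$ of the mesh or of the floor. The second is (19).

These inequalities need no scaling assumption. Suppose in addition that the power laws seen in simulations hold:

- $\langle|D^R|\rangle\propto NR^{2-d_{\rm f}}$ and $\nu\propto\ell^{d_{\rm f}-2}$;
- fragments of diameter $R$ have mass $m\propto R^{d_{\rm f}}$;
- fragment masses are distributed as $m^{-\tau}$ with $1<\tau<2$.

Then the first inequality gives $d_{\rm f}(2-\tau)\le1$ and the second gives $d_{\rm f}(2-\tau)\ge1$. This recovers the scaling relation of [1, 2]. Combined with (3), it shows that

$$\tau\le2-\frac1{2-\alpha}<\frac32.$$

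The time scale also agrees with the simulations. The bounds (3)–(5) already hold for $n=\ell$. Conversely, a bond survives $k$ cycles with probability at least $(1-2/\ell)^k$, so the initial contacts cannot be erased in much less than $\ell$ cycles.

Several questions remain open. The limit argument gives no numerical value for $\alpha$. It does not show that the steady state is unique, that $d_{\rm f}$ exists as a limit, or that $d_{\rm f}>1$ strictly. The proof also does not cover the rolling rule or the lattice rule of [2]. Both create loops and allow flat faces to land flush, so the single-bond balance and (7) would have to be replaced. In three dimensions a substitute for (10) is needed.
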